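\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\af}{\mathfrak a}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\Orb}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Optimal Paley--Wiener Estimates]{Optimal Paley--Wiener Estimates for Harish-Chandra Modules}
\author{Claude}
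\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be an infinite-dimensional irreducible Harish-Chandra module for a connected linear semisimple Lie group $G$. It is known that convolving $V$ with test functions produces exactly the analytic vectors. Gimperlein, Kr\"otz, Kuit and Schlichtkrull asked for the optimal relation between the radius $R$ of the support and the radius $r$ of analyticity, and showed that an $r$ of order $(\log R)^2/R^2$ is sufficient. We prove that the threshold for $r$ is asymptotic to $C_Ve^{-2R/|h|}$, where $h$ is the neutral element of the nilpotent orbit attached to $V$. For simple $G$ we also find the exact order of the threshold for the opposite inclusion. For real hyperbolic spaces both thresholds equal $\log\coth(R/2)$.
\end{abstract}

\maketitle

\section{Minimal Globalizations and Analytic Vectors}

In 1970 Helgason \cite{He70} conjectured that every joint eigenfunction of the invariant differential operators on a noncompact symmetric space $X=G/K$ is the Poisson integral of a hyperfunction on the boundary. The conjecture was proved in \cite{K6}. Schmid later recognized it as a special case of a statement about an arbitrary Harish-Chandra module $V$: the minimal globalization $C_c^\infty(G)*V$ is the space of all analytic vectors (\cite{Sc}, \cite{KS}).

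Both spaces are naturally filtered. Let $G_R$ be the set of elements of $G$ which move the origin of $X$ a distance at most $R$, and let $(\pi,V^\infty)$ be the smooth globalization of $V$. Put
$$
V_R^{\min}=\operatorname{span}\{\pi(f)v : v\in V,\ f\in C^\infty(G),\ \operatorname{supp}f\subset G_R\}.
$$
Let $V_r^\omega$ be the space of $v\in V^\infty$ for which $k\mapsto\pi(k)v$ extends holomorphically to $K\exp\{iY : Y\in\kk,\ |Y|<r\}$. The first family grows with $R$, and the second grows as $r$ decreases. They are compared by the two radii
\begin{align*}
r_+(R)&=\inf\{r>0 : V_r^\omega\subset V_R^{\min}\},\\
r_-(R)&=\sup\{r>0 : V_R^{\min}\subset V_r^\omega\}.
\end{align*}
The inclusions here are called the \emph{analytic} and the \emph{geometric} inclusion, respectively. The analytic inclusion is the hard one, since the relation $r_+(R)\to0$ already contains the Helgason conjecture.

The best bounds that we know of are those of Gimperlein, Kr\"otz, Kuit and Schlichtkrull, who introduced these filtrations.

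\begin{theorem}\label{T:GKKS} (\cite{GKKS}, Section 1.) There are positive constants $c$ and $C$ such that for all large $R$,
$$
r_-(R)\geq c\,e^{-CR}\qquad\text{and}\qquad r_+(R)\leq C\,\frac{(\log R)^2}{R^2}.
$$
\end{theorem}

They call this a Paley--Wiener theorem for $V$. In the same section they pose the problem of finding the optimal estimates for the two inclusions, and note that it is open even in rank one.

The aim of this paper is to solve that problem for irreducible modules of connected linear semisimple groups. We show that $r_+(R)$ decays exponentially, and that its rate is determined by the nilpotent orbit attached to $V$. For simple groups we show that the rate of $r_-(R)$ is the length of the longest restricted root. The two rates differ in general, even in rank one. The precise statements are Theorems \ref{T:main} and \ref{T:explicit} and Corollary \ref{C:hyperbolic}.

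Our first argument resembles the method that Gonzalez, Wang and Kakehi \cite{GWK} applied to convolution equations on $X$. They move the problem to the flat $\af$ by the Abel transform and work there without regard to symmetry. They then sum over the Weyl group, using a free orbit to keep the terms from cancelling. We also pass to $\af$ and symmetrize, one $K$-type at a time. The Weyl group then acts through intertwining operators, and the resulting twisted sum is the one used in \cite{GKKS}. Our gain comes from the Euclidean step, which we treat as a moment problem and solve with Chebyshev polynomials. A second, microlocal argument improves the resulting exponent to the optimal one for each module.

\section{Notation and Preliminaries}

\subsection{Groups and Symmetric Spaces}
Throughout, $G$ is a connected noncompact linear semisimple Lie group. We use the notation of \cite{GASS} for $\g=\kk+\p$, $\theta$, $G=KAN$, $M$, $W$, $\Sigma$, $m_\alpha$ and $\rho$. Thus $g=k(g)\exp H(g)\,n(g)$, $B=K/M$, and $A(g\cdot o,kM)=-H(g^{-1}k)$.

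Let $\langle\,,\rangle$ be a fixed positive multiple of the Killing form, and put $|Y|^2=-\langle Y,\theta Y\rangle$. This norm defines the metrics on $X$ and $K$. Note that $G_R^{-1}=G_R$ and $G_RG_{R'}\subset G_{R+R'}$.

Let $\Sigma_0^+$ be the set of positive indivisible roots, and let $\alpha^\vee\in\af$ be the coroot of $\alpha$. We put
$$
H_\circ=\frac12\sum_{\alpha\in\Sigma_0^+}\alpha^\vee,\qquad \kappa_G=\max_{\alpha\in\Sigma}|\alpha|.
$$
Every simple root takes the value $1$ on $H_\circ$.

For $\delta\in\widehat K$, let $|\delta|$ be the length of its highest weight. In any representation, $E_\delta$ is the projection on the $\delta$-isotypic component, and $\Pi_N=\sum_{|\delta|\le N}E_\delta$. Let $\Omega=-\sum Y_i^2$ for an orthonormal basis $\{Y_i\}$ of $\kk$. Its eigenvalue on $\delta$ is at least $|\delta|^2$, and equals $(|\delta|+O(1))^2$.

\subsection{Harish-Chandra Modules}
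Let $V$ be an irreducible Harish-Chandra module, and write $V_\delta=E_\delta V$. By Casselman's subrepresentation theorem we can realize $V$ inside $C^\infty(K)$, where for some $\nu\in\af_\cc^*$ the group acts by
\begin{equation}\label{E:action}
(\pi(g)\phi)(k)=e^{-(\nu+\rho)H(g^{-1}k)}\,\phi(k(g^{-1}k)).
\end{equation}
Unless we say otherwise, $\|\cdot\|$ is the norm of $L^2(K)$. An element $u\in U(\g)$ of order at most $d$ acts as a scalar differential operator of order at most $d$, and $\Omega$ acts as the Laplacian. Also, $u$ lies in a finite-dimensional $K$-module. Hence, with a constant $C$ depending on $u$,
\begin{equation}\label{E:order}
\|uv\|\le C(1+N)^d\|v\|\quad(v\in\Pi_NV),\qquad
uV_\delta\subset\bigoplus_{||\delta'|-|\delta||\le C}V_{\delta'}.
\end{equation}

By \cite{GKKS}, \S4.2, $V_r^\omega$ is the Fr\'echet space of those $v$ for which
\begin{equation}\label{E:decay}
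\sum_\delta e^{r'|\delta|}\,\|E_\delta v\|<\infty\qquad\text{for all }r'<r.
\end{equation}
Here the norm of any Hilbert globalization may be used, because two such norms are comparable on $V_\delta$ up to a power of $1+|\delta|$ (\cite{BK}, Theorem 1.1). If $\dim V=\infty$, the spaces $V_r^\omega$ are distinct, so $r_-(R)\le r_+(R)$.

It is convenient to replace test functions by measures. Fix a nonzero vector $v_0$ in some $V_{\delta_0}$. Let $V[R]$ be the space of vectors $\pi(m)v_0$, where $m$ is a complex measure on $G_R$. This is a Banach space under the quotient $\|\cdot\|_R$ of the total variation norm. Clearly
\begin{equation}\label{E:translate}
\|\pi(g)v\|_{R+R'}\le\|v\|_{R'}\quad(g\in G_R),\qquad \|E_\delta v\|_R\le(\dim\delta)\,\|v\|_R.
\end{equation}

\begin{lemma}\label{L:basic} Let $R,\eps>0$.
\begin{enumerate}
\item $V\subset V_R^{\min}\subset V[R]\subset V_{R+\eps}^{\min}$.
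\item If $r>r_+(R)$, then $\|v\|_R\le Ce^{rN}\|v\|$ for all $N$ and all $v\in\Pi_NV$.
\item If $\|v\|_R\le Ce^{r|\delta|}\|v\|$ for $v\in V_\delta$ and all but finitely many $\delta$, then $r_+(R+\eps)\le r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vectors $E_{\delta_0}\pi(\phi)v_0$, for smooth $\phi$ supported in $G_\eps$, form a finite-dimensional space whose closure contains $v_0$. So $v_0=\pi(\phi)v_0$ for some smooth $\phi$ supported in $G_\eps$. Assertion (1) follows from this and from $V=U(\g)v_0$, since differentiation does not enlarge supports. For (2), the inclusion $V_r^\omega\subset V[R]$ is continuous by the Closed Graph Theorem, and the number of $\delta$ with $|\delta|\le N$ grows polynomially. For (3), the series $\sum E_\delta v$ converges absolutely in $V[R]$ whenever $v\in V^\omega_{r'}$ with $r'>r$.
\end{proof}

\subsection{Nilpotent Orbits}
We identify $\g_\cc$ with its dual by $\langle\,,\rangle$. A nonzero nilpotent $\xi\in\g_\cc$ belongs to an $\mathfrak{sl}_2$-triple with neutral element $h$, so that $[h,\xi]=2\xi$. Put $\ell(\xi)=\langle h,h\rangle^{1/2}$. Then $\ell(\xi)^2$ is a fixed multiple of $\sum(n_i^3-n_i)$, where the $n_i$ are the sizes of the Jordan blocks of $\ad\xi$. This sum is monotone in the dominance order of partitions. Hence $\ell$ is constant on an orbit, and is no larger on its closure.

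Now let $V$ be irreducible and infinite-dimensional. We need three published results.

\begin{enumerate}
\item[(N1)] (\cite{BB}, \cite{Jo}.) The common zero set of the symbols of the elements of $U(\g)$ which annihilate $V$ is the closure of a single nonzero nilpotent orbit $\Orb_V\subset\g_\cc$.
\item[(N2)] (\cite{Vo}, Theorem 1.2.) If $D$ is the Gelfand--Kirillov dimension of $V$, then $\dim\Pi_NV\le CN^D$ for $N\ge1$.
\item[(N3)] (\cite{BV}, Theorems 1.1 and 4.1.) For $\phi\in C_c^\infty(\g)$, put $\pi_t(\phi)=\int_\g\phi(Y)\,\pi(\exp tY)\,dY$. As $t\to0^+$, $t^D\tr\pi_t(\phi)$ tends to $\Theta_0(\phi)$, where $\Theta_0$ is a nonzero tempered distribution. The Fourier transform of $\Theta_0$ is a linear combination of the invariant measures on the $G$-orbits in $\Orb_V\cap\g$.
\end{enumerate}
We define
$$
\kappa_V=2/\ell(\Orb_V).
$$
Nilpotent orbits are cones, so $V$ and its contragredient have the same orbit.

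\section{Paley--Wiener Radii and the Abel Transform}

We can now state our main result.

\begin{theorem}\label{T:main}
Let $V$ be an infinite-dimensional irreducible Harish-Chandra module.
\begin{enumerate}
\item[(a)] The function $R\mapsto e^{\kappa_VR}\,r_+(R)$ is finite and nonincreasing on $(0,\infty)$, and it has a positive limit $C_V$. Thus
$$
r_+(R)\sim C_V\,e^{-\kappa_VR}\qquad(R\to\infty).
$$
\item[(b)] There is a $c>0$ such that $r_-(R)\ge c\,e^{-\kappa_GR}$ for all $R>0$. If $\g$ is simple, there is also a $C$ such that $r_-(R)\le C\,e^{-\kappa_GR}$ for $R\ge1$.
\end{enumerate}
\end{theorem}

For example, let $G=SL(n,\rr)$ with the trace form, and let $\Orb_V$ have Jordan blocks of sizes $n_i$. Then $\kappa_V^2=12/\sum(n_i^3-n_i)$, while $\kappa_G^2=2$. For an irreducible principal series of $SU(n,1)$ with $n\ge2$, we have $\kappa_G=2\kappa_V$.

The proof of Theorem \ref{T:main} occupies Sections 6 and 7. It rests on the following explicit bound, which is uniform in $V$.

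\begin{theorem}\label{T:explicit}
There is a constant $c_G$ such that for every irreducible $V$ and every $R>0$,
$$
r_+(R)\le c_G\,\log\coth\frac{R}{2|H_\circ|}.
$$
\end{theorem}

In the rest of this section we reduce the spherical case of Theorem \ref{T:explicit} to a problem on $\af$. Let $\pi_\nu$ be the restriction of \eqref{E:action} to $L^2(B)$, and let $I_\nu$ be its Harish-Chandra module. For a compactly supported measure $\sigma$ on $\af$, write $\sigma^*(\nu)=\int e^{\nu(H)}\,d\sigma(H)$. If $f\in\mathcal D(X)$, let $\mathcal R_bf$ be its horocycle Radon transform, that is, the image of $f\,dx$ under $x\mapsto A(x,b)$. The Fourier transform of $f$ is
$$
\widetilde f(\nu,b)=\int_Xf(x)\,e^{(\nu+\rho)A(x,b)}\,dx=(e^\rho\,\mathcal R_bf)^*(\nu)=(\pi_\nu(f)1)(b).
$$
If $f$ is $K$-invariant, $e^\rho\mathcal R_bf$ is its Abel transform, and every $W$-invariant test function on $\af$ arises in this way. In general we have Helgason's Paley--Wiener Theorem (\cite{GASS}, Ch.~III, Theorem 5.1). It says that a smooth function $\Psi(\nu,b)$, holomorphic in $\nu$, is the Fourier transform of an $f\in\mathcal D(X)$ supported in $\overline B_R(o)$ if and only if
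\begin{equation}\label{E:PW}
|\Psi(\nu,b)|\le C_N(1+|\nu|)^{-N}e^{R|\re\nu|}\qquad\text{for all }N,
\end{equation}
and, for each $x\in X$, the integral
\begin{equation}\label{E:symmetry}
\int_Be^{(-\nu+\rho)A(x,b)}\,\Psi(\nu,b)\,db
\end{equation}
is $W$-invariant in $\nu$.

To produce such functions we use the intertwining operators $J_w(\nu)\colon I_\nu\to I_{w\nu}$, normalized so that $J_w(\nu)1=1$. They have the following properties (\cite{Ko}; \cite{JW}; \cite{GASS}, Ch.~III, \S11).

\begin{enumerate}
\item[(J1)] On each $L^2(B)_\delta$, the operator $J_w(\nu)$ is rational in $\nu$, and it is unitary for $\nu\in i\af^*$. Moreover, $J_{w'w}(\nu)=J_{w'}(w\nu)J_w(\nu)$.
\item[(J2)] For $\alpha\in\Sigma_0^+$, put $z_\alpha(\nu)=\nu(\alpha^\vee)/2$ and
$$
Q^\alpha_{p,q}(z)=\prod_{j=0}^{p-1}\Big(z+\frac{m_\alpha}2+m_{2\alpha}+2j\Big)\prod_{j=0}^{q-1}\Big(z+\frac{m_\alpha}2+1+2j\Big).
$$
If $\alpha$ is simple, then on $L^2(B)_\delta$ the operator $J_{s_\alpha}(\nu)$ is diagonal in a basis independent of $\nu$. Its eigenvalues have the form $Q^\alpha_{p,q}(-z_\alpha(\nu))/Q^\alpha_{p,q}(z_\alpha(\nu))$.
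\end{enumerate}

The pairs $(p,q)$ in (J2) come from the spherical types of the rank one subgroup attached to $\alpha$ which occur in $\delta$. Such a type consists of spherical harmonics of degree $p+q$, so $p+q\le C|\delta|$. For $\alpha\in\Sigma_0^+$, let $p_\alpha$ and $q_\alpha$ be the largest values of $p$ and $q$ which occur for simple roots conjugate to $\alpha$. We fix $c_G$ so that
\begin{equation}\label{E:cG}
\sum_{\alpha\in\Sigma_0^+}(p_\alpha+q_\alpha)\le c_G|\delta|
\end{equation}
for all $\delta$ occurring in $L^2(B)$, and we put
$$
Q_\delta(\nu)=\prod_{\alpha\in\Sigma_0^+}Q^\alpha_{p_\alpha,q_\alpha}(z_\alpha(\nu)).
$$
Factor $J_w(\nu)$ along a reduced expression for $w$. The factors depend on the variables $z_\alpha(\nu)$ for distinct roots $\alpha\in\Sigma_0^+$. Therefore $Q_\delta(\nu)J_w(\nu)$ is a polynomial on $L^2(B)_\delta$ for every $w$.

\begin{proposition}\label{P:transfer}
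Let $\eps>0$, and let $\nu_0\in\af_\cc^*$ have trivial stabilizer in $W$. There is a constant $C$ with the following property. Suppose that $\sigma$ is a measure on $\af$, supported in $|H|\le R$, such that $\sigma^*(\nu_0)=1$ and $\sigma^*/Q_\delta$ is entire. Then for each $v\in L^2(B)_\delta$ there is an $f\in\mathcal D(X)$, supported in $\overline B_{R+\eps}(o)$, such that
$$
\pi_{\nu_0}(f)1=v,\qquad \|f\|_{L^2(X)}\le C\,\|\sigma\|\,\|v\|.
$$
\end{proposition}

\begin{proof}
The $|W|$ exponentials $e^{w\nu_0}$ are linearly independent on any ball. So there is a $\chi\in\mathcal D(\af)$, supported in $|H|\le\eps$, with $\chi^*(\nu_0)=1$ and $\chi^*(w\nu_0)=0$ for $w\ne e$. Define
$$
\Psi(\nu)=\sum_{w\in W}\chi^*(w\nu)\,\sigma^*(w\nu)\,J_{w^{-1}}(w\nu)\,v.
$$
Each function $\sigma^*J_{w^{-1}}$ is entire. Hence $\Psi$ is entire, and at $\nu_0$ only the term $w=e$ survives. Thus $\Psi(\nu_0)=v$.

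The Paley--Wiener estimates are preserved under division by a polynomial when the quotient is entire (\cite{Hor}, \S7.3). So $\Psi$ satisfies \eqref{E:PW} with radius $R+\eps$. By (J1), we have $\Psi(w\nu)=J_w(\nu)\Psi(\nu)$. For $\nu\in i\af^*$ and $x=g\cdot o$, the integral \eqref{E:symmetry} is the inner product of $\Psi(\nu)$ with $\pi_\nu(g)1$. Since $J_w(\nu)$ is unitary and takes $\pi_\nu(g)1$ to $\pi_{w\nu}(g)1$, this integral is $W$-invariant on $i\af^*$, hence everywhere. So $\Psi=\widetilde f$ for an $f$ with the stated support.

On $i\af^*$, unitarity gives $\|\Psi(\nu)\|\le\|\sigma\|\,\|v\|\sum_w|\chi^*(w\nu)|$. The Plancherel density grows polynomially, so the Plancherel formula gives the bound for $f$.
\end{proof}

\section{An Interpolation Problem on $\rr^n$}

It remains to find a measure of small norm whose transform equals $1$ at one point and vanishes on finitely many arithmetic progressions of hyperplanes. We begin with one progression on the line. After an exponential change of variable, this is dual to Bernstein's classical problem of approximating $x^{-s}$ by polynomials on an interval. That is why Chebyshev polynomials appear.

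\begin{lemma}\label{L:onevariable}
Let $t>0$, $\beta>0$ and $\re z_0>0$. For each integer $n\ge0$ there is a measure $\sigma$ on $[-t/2,t/2]$ such that
$$
\sigma^*(z_0)=1,\qquad \sigma^*(-\beta-2j)=0\quad(0\le j<n),
$$
and $\|\sigma\|\le C(1+n)\coth^n(t/2)$, with $C$ independent of $n$.
\end{lemma}

\begin{proof}
Put $x(\vartheta)=\cosh t+\sinh t\cos\vartheta$, which lies in $[e^{-t},e^t]$. Let $\sigma_n$ be the image of the measure $(2\pi)^{-1}x^{-\beta/2}\cos n\vartheta\,d\vartheta$ on $[0,2\pi]$ under $\vartheta\mapsto-\frac12\log x(\vartheta)$. It is supported in $[-t/2,t/2]$, its norm is bounded independently of $n$, and
$$
\sigma_n^*(z)=\frac1{2\pi}\int_0^{2\pi}x(\vartheta)^{-(z+\beta)/2}\cos n\vartheta\,d\vartheta.
$$
This vanishes at $z=-\beta-2j$ for $j<n$, because $x^j$ is a trigonometric polynomial of degree $j$.

Let $s=(z_0+\beta)/2$ and $\varrho=\tanh(t/2)$. Then $x=\cosh^2(t/2)\,|1+\varrho e^{i\vartheta}|^2$, and the binomial series gives
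$$
\sigma_n^*(z_0)=\cosh^{-2s}(t/2)\,(-\varrho)^n\,\frac{(s)_n}{n!}\,\sum_{l=0}^\infty\frac{(s)_l}{l!}\,\frac{(s+n)_l}{(n+1)_l}\,\varrho^{2l}.
$$
The quotient $(s+n)_l/(n+1)_l$ tends to $1$ as $n\to\infty$, and is bounded by a fixed power of $l+2$. So the sum tends to $(1-\varrho^2)^{-s}=\cosh^{2s}(t/2)$, and
$$
\sigma_n^*(z_0)\sim(-\varrho)^n\,n^{s-1}/\Gamma(s).
$$
Since $\re s>0$, we get $|\sigma_n^*(z_0)|\ge c\,\varrho^n/n$ for $n\ge n_0$. For these $n$ take $\sigma=\sigma_n/\sigma_n^*(z_0)$. For $n<n_0$ use the measure belonging to $n_0$.
\end{proof}

\begin{proposition}\label{P:euclid}
Let $t>0$, and suppose that $\re\nu_0(\alpha^\vee)>0$ for all $\alpha\in\Sigma_0^+$. For each $\delta$ occurring in $L^2(B)$ there is a measure $\sigma$ on $\af$, supported in $|H|\le t|H_\circ|$, such that $\sigma^*(\nu_0)=1$, the function $\sigma^*/Q_\delta$ is entire, and
$$
\|\sigma\|\le C\,(1+|\delta|)^{2|\Sigma_0^+|}\,\big(\coth(t/2)\big)^{c_G|\delta|}.
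$$
\end{proposition}

\begin{proof}
For each $\alpha\in\Sigma_0^+$, apply Lemma \ref{L:onevariable} twice with $z_0=z_\alpha(\nu_0)$. The first time take $\beta=m_\alpha/2+m_{2\alpha}$ and $n=p_\alpha$. The second time take $\beta=m_\alpha/2+1$ and $n=q_\alpha$. Convolve the two measures, and carry the result to $\af$ by $y\mapsto y\alpha^\vee/2$. The transform of the measure so obtained is divisible by $Q^\alpha_{p_\alpha,q_\alpha}(z_\alpha(\nu))$.

Let $\sigma$ be the convolution of these measures over all $\alpha$. The norm estimate follows from \eqref{E:cG}. The support of $\sigma$ lies in the $W$-invariant set $Z=\sum_\alpha[-t,t]\,\alpha^\vee/2$. If $\lambda\in\af^*$ is dominant, its maximum on $Z$ is $t\lambda(H_\circ)\le t|\lambda|\,|H_\circ|$. Hence $Z$ lies in the ball of radius $t|H_\circ|$.
\end{proof}

\section{General Irreducible Modules}

We pass from the spherical principal series to other modules by the reduction in \cite{GKKS}, \S\S4.3--4.4. Every irreducible $V$ admits a surjection $\varpi\colon I_\nu\otimes F\to V$, where $F$ is a finite-dimensional $G$-module. Also, $I_\nu$ is a quotient of $I_{\nu+\mu}\otimes F'$ for arbitrarily large spherical highest weights $\mu$. So we may assume that $\re\nu$ is strictly dominant. In that case $1$ generates $I_\nu$, by \cite{Ko}. Furthermore,
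\begin{equation}\label{E:reduction}
V_r^\omega=\varpi\big((I_\nu)_r^\omega\otimes F\big),\qquad V_R^{\min}=\varpi\big((I_\nu)_R^{\min}\otimes F\big).
\end{equation}
The first equality follows from \eqref{E:decay} on using the quotient norm, since tensoring with $F$ changes $|\delta|$ by a bounded amount. The second holds because multiplying a test function by a matrix coefficient of $F$ does not enlarge its support.

\begin{proof}[Proof of Theorem \ref{T:explicit}]
Let $r>c_G\log\coth(R/(2|H_\circ|))$. By \eqref{E:reduction}, it suffices to show that $(I_\nu)^\omega_r\subset(I_\nu)_R^{\min}$ when $\re\nu$ is strictly dominant. Such a $\nu$ has trivial stabilizer in $W$.

Choose $t,\eps>0$ with $t|H_\circ|+2\eps\le R$ and $c_G\log\coth(t/2)<r$, and let $v\in(I_\nu)_r^\omega$. Propositions \ref{P:transfer} and \ref{P:euclid} give functions $f_\delta$, supported in $\overline B_{R-\eps}(o)$, with $\pi_\nu(f_\delta)1=E_\delta v$. By \eqref{E:decay}, $\sum\|f_\delta\|_{L^2}<\infty$. So $v=\pi_\nu(f)1$ with $f=\sum f_\delta\in L^2(X)$. Finally, take a $K$-biinvariant test function $\phi$ supported in $G_\eps$ with $\pi_\nu(\phi)1=1$. Then $f*\phi$ is smooth and supported in $G_R$, and $v=\pi_\nu(f*\phi)1$.
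\end{proof}

For real hyperbolic spaces this bound is exact.

\begin{corollary}\label{C:hyperbolic}
Let $\g=\mathfrak{so}(n,1)$ with $n\ge2$, and normalize $\langle\,,\rangle$ so that $X$ has curvature $-1$. For every infinite-dimensional irreducible $V$ and every $R>0$,
$$
r_+(R)=r_-(R)=\log\coth(R/2).
$$
\end{corollary}

\begin{proof}
Here $|H_\circ|=1$ and $B=S^{n-1}$. If $\delta$ consists of spherical harmonics of degree $s$, then $p+q=s=|\delta|$. So we may take $c_G=1$, and $r_+(R)\le\log\coth(R/2)$.

Since $r_-\le r_+$, it remains to prove the geometric inclusion for $r=\log\coth(R/2)$. By \eqref{E:reduction} we need only treat $I_\nu$ with $1$ as a generator. A vector of $(I_\nu)_R^{\min}$ is then an integral of the functions
$$
b\mapsto(\cosh t-\sinh t\;\omega\cdot b)^{-(\nu+\rho)(H_\circ)},\qquad 0\le t\le R,\quad\omega\in S^{n-1}.
$$
These are holomorphic on the part of the complex sphere where $|\re b|<\coth R=\cosh r$. For real $b$ and $Y\in\kk$ we have $|\re(e^{iY}b)|\le\cosh|Y|$. So the $K$-orbit map extends as required.
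\end{proof}

For spherical modules, Corollary \ref{C:hyperbolic} can also be read off from the hypergeometric formulas in \cite{He74}. For its geometric half, compare Appendix A of \cite{GKKS}.

\begin{remark}
Let $\mathcal P_\nu\phi(x)=\int_Be^{(\nu+\rho)A(x,b)}\phi(b)\,db$ be the Poisson transform, with $\re\nu$ strictly dominant. Let $r$ be as in the proof of Theorem \ref{T:explicit}. If $\phi\in L^2(B)_\delta$ and $\pi_\nu(f)1=\overline\phi$, then $\|\phi\|^2=\int_Xf\,\mathcal P_\nu\phi\,dx$. So Propositions \ref{P:transfer} and \ref{P:euclid} give a local form of the Helgason conjecture:
$$
\|\phi\|\le C\,e^{r|\delta|}\sup_{d(o,x)\le R}|\mathcal P_\nu\phi(x)|.
$$
\end{remark}

\section{Transport of $K$-Types along Nilpotent Orbits}

From now on, $V$ is irreducible and infinite-dimensional. The orbit method suggests that a vector of large $K$-type $\delta$ is concentrated near nilpotent elements of length comparable to $|\delta|$, and that $\pi(g)$ moves these by $\Ad(g)$. This picture is developed in \cite{Ho} and \cite{NV}. We need only a weak form of it, which we derive from the standard theory of semiclassical defect measures (\cite{Zw}, Chs.~5 and 14; \cite{DZ}, Appendix E).

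\begin{lemma}\label{L:defect}
Let $v_j\in V_{\delta_j}$ be unit vectors, with $N_j=|\delta_j|\to\infty$. After passing to a subsequence, there is a nonzero $\xi\in\overline{\Orb}_V\cap\g$ with the following property. If $g\in G$ and $0<s<|\Ad(g)\xi|/|\xi|<s'$, then
$$
\liminf_{j\to\infty}\|(\Pi_{s'N_j}-\Pi_{sN_j})\,\pi(g)v_j\|>0.
$$
\end{lemma}

\begin{proof}
The group $G$ acts on $K=G/AN$. Let $\Phi\colon T^*K\to\g$ be the equivariant moment map, and let $\Phi_\kk$ be its component in $\kk$. Put $\hbar=\hbar_j=1/N_j$. If $u\in U(\g)$ has order $d$ and symbol $\bar u$, then $\hbar^du$ acts as a semiclassical differential operator whose principal symbol is a nonzero multiple of $\bar u\circ\Phi$. The symbol of $\hbar^2\Omega$ is $|\Phi_\kk|^2$.

Pass to a subsequence which has a defect measure $m$ on $T^*K$. Since $\hbar^2\Omega v_j=(1+o(1))v_j$, $m$ is a probability measure supported where $|\Phi_\kk|=1$. If $u$ annihilates $V$, then $\bar u\circ\Phi=0$ on the support of $m$. Choose a point $y$ in this support and put $\xi=\Phi(y)$. By (N1), $\xi\in\overline\Orb_V$. A nilpotent $\eta\in\g$ satisfies $\langle\eta,\eta\rangle=0$, so its component in $\kk$ has length $|\eta|/\sqrt2$. Consequently
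$$
|\Phi_\kk(g\cdot y)|=|\Ad(g)\xi|/|\xi|.
$$

By \eqref{E:action}, $\pi(g)$ is a diffeomorphism followed by multiplication by a nowhere vanishing smooth function. So the defect measure $m'$ of the sequence $\pi(g)v_j$ is $g_*m$ times a positive function, and its support contains $g\cdot y$. Choose $\chi\in C_c^\infty((s^2,s'^2))$ with $0\le\chi\le1$ and $\chi(|\Phi_\kk(g\cdot y)|^2)>0$. For large $j$, the square of the norm in the statement is at least
$$
\big(\chi(\hbar^2\Omega)\pi(g)v_j,\ \pi(g)v_j\big),
$$
and this tends to $\int\chi(|\Phi_\kk|^2)\,dm'>0$.
\end{proof}

The next lemma is the elementary half of Kempf's description \cite{Ke} of the fastest way to contract a nilpotent element.

\begin{lemma}\label{L:contract}
If $\xi\in\overline\Orb_V\cap\g$ and $R>0$, there is a $g\in G_R$ such that $|\Ad(g)\xi|\le e^{-\kappa_VR}|\xi|$.
\end{lemma}

\begin{proof}
We may assume that $\xi\neq0$. Complete $\xi$ to an $\mathfrak{sl}_2$-triple in $\g$. Its neutral element is $\Ad(kan)h$ for some $h\in\overline{\af^+}$ and some $kan\in KAN$. The sum $\g_{\ge2}$ of the eigenspaces of $\ad h$ with eigenvalue at least $2$ is stable under $AN$. So $\Ad(k^{-1})\xi\in\g_{\ge2}$. These eigenspaces are orthogonal, and $|h|=\ell(\xi)\le\ell(\Orb_V)$. Hence $g=\exp(-Rh/|h|)\,k^{-1}$ has the required property.
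\end{proof}

\begin{proposition}\label{P:monotone}
For all $R,R'>0$ we have $r_+(R+R')\le e^{-\kappa_VR}\,r_+(R')$.
\end{proposition}

\begin{proof}
In this proof we realize the contragredient module $(\check\pi,\check V)$ inside $C^\infty(K)$, and give $V$ the dual norm. Fix $s>e^{-\kappa_VR}$. We claim that there is a $c>0$ such that, for all but finitely many $\delta$,
\begin{equation}\label{E:observe}
\sup_{g\in G_R}\|\Pi_{s|\delta|}\,\check\pi(g)v'\|\ge c\,\|v'\|,\qquad v'\in\check V_\delta.
\end{equation}
If not, there are unit vectors $v_j'\in\check V_{\delta_j}$, with $|\delta_j|\to\infty$, for which the left side tends to $0$. Apply Lemma \ref{L:defect} to this sequence, and Lemma \ref{L:contract} to the resulting $\xi$. We obtain one $g\in G_R$ for which $\|\Pi_{s|\delta_j|}\check\pi(g)v_j'\|$ stays away from $0$ along a subsequence. This is a contradiction.

Now consider the following compact subset of the finite-dimensional space $V_\delta$:
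$$
\{E_\delta\,\pi(g)w : g\in G_R,\ w\in\Pi_{s|\delta|}V,\ \|w\|\le1\}.
$$
By \eqref{E:observe} and the Hahn--Banach Theorem, its convex hull contains the ball of radius $c$ in $V_\delta$. Let $r>r_+(R')$, which is finite by Theorem \ref{T:explicit}. By Lemma \ref{L:basic}(2), the vectors $w$ above satisfy $\|w\|_{R'}\le Ce^{rs|\delta|}$. Then \eqref{E:translate} gives
$$
\|v\|_{R+R'}\le C\,c^{-1}(\dim\delta)\,e^{rs|\delta|}\,\|v\|,\qquad v\in V_\delta.
$$
Since $\dim\delta$ grows polynomially, Lemma \ref{L:basic}(3) shows that $r_+(R+R'+\eps)\le rs$ for every $\eps>0$. Thus $r_+(R+R'+\eps)\le e^{-\kappa_VR}r_+(R')$. Replace $R$ by $R-\eps$ and let $\eps\to0$.
\end{proof}

Expanding $\xi$ in place of contracting it gives a bound for $r_-$.

\begin{proposition}\label{P:geomupper}
If $\g$ is simple, then $r_-(R)\le Ce^{-\kappa_GR}$ for $R\ge1$.
\end{proposition}

\begin{proof}
Fix a sequence $v_j$ and an element $\xi$ as in Lemma \ref{L:defect}. Let $\gamma$ be the highest restricted root, so that $|\gamma|=\kappa_G$. The root space $\g_\gamma$ is stable under $AN$, so $\Ad(K)\g_\gamma$ spans an ideal, which must be $\g$. Hence $\Ad(k)\xi$ has a nonzero component in $\g_\gamma$ for some $k\in K$. Let $H\in\af$ be the unit vector with $\gamma(H)=\kappa_G$, and put $g=\exp(RH)k$. Then $|\Ad(g)\xi|/|\xi|>ce^{\kappa_GR}$, with $c>0$ independent of $R\ge0$.

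Fix $r_1>r_+(1)$. By Lemma \ref{L:basic}(2) and \eqref{E:translate}, $\|\pi(g)v_j\|_{R+1}\le Ce^{r_1N_j}$. Suppose that $r<r_-(R+2)$. Then $V[R+1]\subset V^\omega_{r'}$ for some $r'>r$, and the inclusion is continuous. Therefore
$$
\sum_\delta e^{r|\delta|}\,\|E_\delta\pi(g)v_j\|\le C'e^{r_1N_j}.
$$
By Lemma \ref{L:defect}, the left side is at least $c'\exp(rce^{\kappa_GR}N_j)$ for large $j$, with $c'>0$. Hence $rce^{\kappa_GR}\le r_1$. This proves the proposition for radii at least $2$. On $[1,2]$ we have $r_-\le r_+(1)$.
\end{proof}

\section{Lower Bounds for the Radii}

Both lower bounds come from applying high powers of a single element of $U(\g)$.

\begin{lemma}\label{L:powerupper}
Let $F$ be an $\Ad(G)$-stable space of elements of $U(\g)$ of order at most $d$, all of whose $\af$-weights have length at most $d\kappa$. For $u\in F$, $k\ge1$ and $v\in V[R]$,
$$
\|u^kv\|\le C_R\,(C_1e^{\kappa R}k)^{dk}\,\|v\|_R,
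$$
where $C_1$ is independent of $R$, $k$ and $v$, and $C_R$ is independent of $k$ and $v$.
\end{lemma}

\begin{proof}
Fix a basis $\{u_i\}$ of $F$. Since $G_R=K\exp\{H\in\af:|H|\le R\}K$, for $g\in G_R$ we have $\Ad(g^{-1})u=\sum c_i(g)u_i$ with $\sum|c_i(g)|\le Ce^{d\kappa R}$. By \eqref{E:order}, $\|u_{i_1}\cdots u_{i_k}v_0\|\le(Ck)^{dk}\|v_0\|$. It remains to use the formula
$$
u^k\pi(m)v_0=\int\pi(g)\,(\Ad(g^{-1})u)^kv_0\,dm(g)
$$
and the boundedness of $\pi$ on $G_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(b)]
Apply Lemma \ref{L:powerupper} to $u=\Omega$, with $F$ the space of all elements of order at most $2$ and $\kappa=\kappa_G$. For $v\in V[R]$ we obtain
$$
\|E_\delta v\|\le C_R\,\big(C_1e^{\kappa_GR}k/|\delta|\big)^{2k}\,\|v\|_R.
$$
For large $|\delta|$, take $k$ to be the integer part of $|\delta|e^{-\kappa_GR}/(eC_1)$. Then $\|E_\delta v\|\le C_Re^{-2k}\|v\|_R$, and \eqref{E:decay} gives $r_-(R)\ge2e^{-\kappa_GR}/(eC_1)$. The upper bound is Proposition \ref{P:geomupper}.
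\end{proof}

For $r_+$ we need a module $F$ which has short weights but still detects $\Orb_V$. We construct it by the shifting argument of Mumford and Ness \cite{Ne}.

\begin{lemma}\label{L:covariant}
For some $d\ge1$ there is an invariant space $F_0$ of homogeneous polynomials of degree $d$ on $\g_\cc$ which have no common zero on $\Orb_V$, and whose weights have length at most $d\kappa_V$.
\end{lemma}

\begin{proof}
Let $G_\cc$ be simply connected with Lie algebra $\g_\cc$, and let $\mathfrak u=\kk+i\p$. We use $\mathfrak u$-invariant Hermitian inner products $(\,,)$. Choose an $\mathfrak{sl}_2$-triple $(h,\xi,\xi^*)$ with $\xi\in\Orb_V$, where $\xi^*$ is the adjoint of $\xi$ and $h\in i\mathfrak u$ is dominant in some Cartan subalgebra. Put $\mu=2\langle h,\cdot\rangle/\langle h,h\rangle$. This is a rational dominant weight of length $\kappa_V$. For $Z\in i\mathfrak u$ we have $([Z,\xi],\xi)=\langle Z,h\rangle$, and $(\xi,\xi)=\langle h,h\rangle/2$. Hence $([Z,\xi],\xi)=\mu(Z)(\xi,\xi)$.

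Choose $m\ge1$ so that $m\mu$ is integral, and let $w$ be a lowest weight vector in the irreducible module of lowest weight $-m\mu$. Then $(Zw,w)=-m\mu(Z)(w,w)$. So $y=\xi^{\otimes m}\otimes w$ satisfies $(Zy,y)=0$ for all $Z\in i\mathfrak u$. By the Kempf--Ness Theorem \cite{KN}, the orbit $G_\cc y$ is closed. Hence some invariant homogeneous polynomial $P$, of degree $l\ge1$, does not vanish at $y$.

Let $F_0$ be the span of the polynomials $\eta\mapsto P(\eta^{\otimes m}\otimes gw)$, for $g\in G_\cc$. They have degree $d=lm$. The module $F_0$ is a quotient of the span of the vectors $(gw)^{\otimes l}$, which is irreducible of lowest weight $-d\mu$. So its weights have length at most $d\kappa_V$. Its common zero set is $G_\cc$-stable and does not contain $\xi$, so it misses $\Orb_V$.
\end{proof}

Let $F\subset U(\g)$ be the image of $F_0$ under symmetrization. It satisfies the hypothesis of Lemma \ref{L:powerupper} with $\kappa=\kappa_V$.

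\begin{lemma}\label{L:fullorder}
There are an element $u\in F$, a constant $c>0$, and unit vectors $v_j\in V_{\delta_j}$ with $|\delta_j|\to\infty$, such that $\|uv_j\|\ge c\,|\delta_j|^d$.
\end{lemma}

\begin{proof}
By (N3) and Lemma \ref{L:covariant}, we can choose $u\in F$ whose symbol $\bar u$ does not annihilate the Fourier transform of $\Theta_0$. So $\Theta_0(\partial(\bar u)\phi)\ne0$ for some $\phi\in C_c^\infty(\g)$.

In the coordinates $Y\mapsto\exp tY$, the left invariant vector field $tZ$, for $Z\in\g$, tends to $\partial(Z)$ as $t\to0$, together with all its derivatives. Integration by parts therefore gives $t^d\pi_t(\phi)\pi(u)=\pi_t(\phi_t)$, where $\phi_t\to(-1)^d\partial(\bar u)\phi$ in $\mathcal D(\g)$. By (N3) and the Banach--Steinhaus Theorem,
\begin{equation}\label{E:trace}
\lim_{t\to0^+}t^{D+d}\,\tr\big(\pi_t(\phi)\pi(u)\big)\ne0.
\end{equation}

The same integration by parts shows that, for each $L$, the operators $\pi_t(\phi)(1+t^2\Omega)^L$ are uniformly bounded for small $t$. Let $n_\delta$ be the norm of $u$ on $V_\delta$. Using the second part of \eqref{E:order}, we get
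$$
\big|\tr\big(\pi_t(\phi)\pi(u)\big)\big|\le C_L\sum_\delta(\dim V_\delta)\,(1+t|\delta|)^{-2L}\,n_\delta.
$$
Take $2L>D+d$. If $n_\delta=o(|\delta|^d)$, then (N2) shows that the right side is $o(t^{-D-d})$. This contradicts \eqref{E:trace}.
\end{proof}

The lower bound for $\|uv_j\|$ persists for a number of powers of $u$ proportional to $|\delta_j|$.

\begin{lemma}\label{L:powerlower}
Let $u$ and $v_j$ be as in Lemma \ref{L:fullorder}, and put $N_j=|\delta_j|$. There are $c_1,c_2>0$ such that, for all large $j$,
$$
\|u^kv_j\|\ge(c_1N_j)^{dk},\qquad 1\le k\le c_2N_j.
$$
\end{lemma}

\begin{proof}
Write $N=N_j$ and $w_k=u^kv_j$. By \eqref{E:order}, if $c_2$ is small, then $w_k\in\Pi_{2N}V$ for $k\le c_2N$. Let $u^\dagger$ be the formal adjoint of $u$ on $L^2(K)$. The commutator $[u,u^\dagger]$ is a differential operator of order at most $2d-1$. So
$$
\|u^\dagger w\|^2\le\|uw\|^2+CN^{2d-1}\|w\|^2,\qquad w\in\Pi_{2N}V.
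$$
Put $q_k=\|w_{k+1}\|^2/\|w_k\|^2$. We have $\|w_{k+1}\|^2=(u^\dagger w_{k+1},w_k)\le\|u^\dagger w_{k+1}\|\,\|w_k\|$. As long as $w_{k+1}\ne0$ and $k+1\le c_2N$, it follows that
$$
q_k\le\frac{\|u^\dagger w_{k+1}\|^2}{\|w_{k+1}\|^2}\le q_{k+1}+CN^{2d-1}.
$$
Now $q_0\ge c^2N^{2d}$. Decrease $c_2$ so that $Cc_2\le c^2/2$. By induction, $q_k\ge c^2N^{2d}/2$ for $k\le c_2N$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(a)]
Finiteness follows from Theorem \ref{T:explicit}, and monotonicity is Proposition \ref{P:monotone}. It remains to bound $e^{\kappa_VR}r_+(R)$ from below.

Let $r>r_+(R)$. By Lemmas \ref{L:powerlower}, \ref{L:powerupper} and \ref{L:basic}(2),
$$
(c_1N_j)^{dk}\le\|u^kv_j\|\le C\,(C_1e^{\kappa_VR}k)^{dk}\,e^{rN_j},\qquad 1\le k\le c_2N_j,
$$
where $C$ is independent of $j$ and $k$. Put $c_3=\min\{c_2,\,c_1/(eC_1)\}$, which does not depend on $R$. Take $k$ to be the integer part of $c_3e^{-\kappa_VR}N_j$. Then $e^{dk}\le Ce^{rN_j}$. Letting $j\to\infty$, we obtain $r\ge dc_3\,e^{-\kappa_VR}$. This completes the proof of Theorem \ref{T:main}.
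\end{proof}

\begin{remark}
The exponent $1/|H_\circ|$ in Theorem \ref{T:explicit} is the best one valid for all $V$. Indeed, suppose that $V=I_\nu$ is irreducible. An element of its annihilator acts as the zero differential operator on $B$, so its symbol vanishes on $\n$. Thus $\n\subset\overline\Orb_V$. A sum of nonzero root vectors, one for each simple root, has neutral element $2H_\circ$. Hence $\kappa_V\le1/|H_\circ|$, and Theorems \ref{T:main} and \ref{T:explicit} together force equality.
\end{remark}

\begin{remark}
Corollary \ref{C:hyperbolic} gives $C_V=2$ for $\mathfrak{so}(n,1)$. We have not computed $C_V$ for other groups, and we do not know whether $e^{\kappa_GR}r_-(R)$ has a limit for all simple groups. It would be interesting to know whether $C_V$ depends only on the real orbits which occur in (N3).
\end{remark}

\end{document}
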